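\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbb P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title[Joins of minimal degree]{Joins of minimal degree and lattice points of polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14N07; Secondary 14M12, 13D40, 05B35}
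\keywords{Joins, minimal degree, Hilbert functions, polymatroids, determinantal varieties}

\maketitle

\section*{Introduction}

Let $X_1,\dots,X_s$ be irreducible subvarieties of the complex projective space $\p^r$. Their \emph{join} $J$ is the closure of the union of the linear spaces $\langle x_1,\dots,x_s\rangle$, with $x_i\in X_i$. Joins appear whenever one decomposes an object as a sum of terms of prescribed types. Secant varieties correspond to terms all of the same type, while slice rank, strength and block term decompositions lead to joins of different varieties. The dimension of $J$ is governed by Terracini's lemma (see \cite{Ad}). This paper is about its degree, and answers the following question: \emph{how small can the degree of a join be?}

The answer is known in two opposite situations. If the linear spans of the $X_i$ are independent, the degree of $J$ is the product of the degrees. The classical inequality between degree and codimension then gives
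\begin{equation}\label{box}
\deg J\geq (c_1+1)\cdots(c_s+1),
\end{equation}
where $c_i$ is the codimension of $X_i$ in its span. If instead all the $X_i$ coincide with one non--degenerate variety, and $J$ has codimension $h$, Ciliberto and Russo \cite[Theorem 4.2]{CR} proved that
\begin{equation}\label{simplex}
\deg J\geq\binom{h+s}{s}.
\end{equation}
Choe and Kwak showed that the secant varieties attaining \eqref{simplex} are arithmetically Cohen--Macaulay and have the largest possible number of equations of degree $s+1$ \cite{CK1}, and that they are determinantal when $h\geq 2$ \cite{CK2}.

For arbitrary joins there is an exact formula, in which one subtracts from the product of the degrees a contribution of the intersections and divides by the degree of the join map (see \cite{FOV}). One can also estimate the degree through initial ideals (see \cite{SU}, \cite{SS}). Both methods need detailed information on the varieties at hand. We are not aware of a general sharp bound, proved or conjectured, in the literature.

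The right hand sides of \eqref{box} and \eqref{simplex} count the lattice points of a box and of a simplex. We will see that every join has such a polytope. Let $T$ be the affine tangent space to $J$ at a general point, and let $E_i$ be the image of the span of $X_i$ in the normal space $\C^{r+1}/T$. We call
$$P=\Big\{m\in\N^s:\ \sum_{i\in I}m_i\leq\dim\sum_{i\in I}E_i\ \text{ for all } I\subseteq\{1,\dots,s\}\Big\}$$
the \emph{normal polymatroid} of the join. Our main result, Theorem \ref{bound}, gives
\begin{equation}\label{main}
\deg J\geq |P|.
\end{equation}
There are no hypotheses: the $X_i$ may be singular or degenerate, they may meet or contain each other, and the join may be defective. The same theorem bounds every value of the Hilbert function of $J$ from below. Both bounds are attained \emph{for every polymatroid which can occur}, by joins of suitably placed Segre varieties (Example \ref{sharp}). Thus the least degree and the least Hilbert function of a join with given normal polymatroid are completely determined.

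Equality in \eqref{main} is a strong condition. In Theorem \ref{extremal} we prove that it can be tested on a single value of the Hilbert function, and that it forces $J$ to be rational, projectively normal and arithmetically Cohen--Macaulay. When all the $X_i$ are non--degenerate we can say more. If $h=2$ or $h\geq4$, the joins of minimal degree are exactly those defined by the maximal minors of an $(s+1)\times(h+s)$ matrix of linear forms (Theorem \ref{det}). If $h\geq1$ and the $X_i$ are curves, equality holds only if they are all the same rational normal curve (Corollary \ref{curves}). The classification is not complete. We do not obtain it for hypersurfaces, for a case related to the Veronese surface in codimension three, or for degenerate $X_i$.

The proof of \eqref{main} compares $J$ with its projection from a general point of one of the $X_i$ and with its tangent cone at that point. For secant varieties this comparison is due to Ciliberto and Russo \cite[\S\S 3--4]{CR}. Its formulation by means of Green's partial elimination ideals \cite{Gr} is the one used in \cite{CK1}, and in the extremal case it becomes a geometric vertex decomposition in the sense of \cite{KMY}. What makes it work for all joins is that the two operations split $P$ into the lattice points lying off and on a coordinate hyperplane.

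In \S\ref{notation} we fix the notation. The two operations are studied in \S\ref{projections}, the bounds are proved in \S\ref{lower}, and the case of equality is treated in \S\ref{minimal}. Examples are given in \S\ref{examples}, and \S\ref{classification} contains the classification results.

\section{Notation and preliminary results}\label{notation}

\subsection{} It will be convenient to use affine language. Let $V$ be a complex vector space of finite dimension. By a \emph{cone} we mean an irreducible closed subvariety $X\subseteq V$ stable under scalar multiplication. The cone $\{0\}$ is allowed. The \emph{image} of a cone under a linear map is the closure of the set--theoretic image. We write $\langle X\rangle$ for the linear span of $X$, and call $X$ \emph{non--degenerate} if $\langle X\rangle=V$.

If $R$ is a standard graded algebra of Krull dimension $D$, we denote by $H_R(z)=\sum_t\dim R_t\,z^t$ its Hilbert series, and by $\deg R$ the value of $(1-z)^DH_R(z)$ at $z=1$. For a cone $X$, the symbols $H_X$ and $\deg X$ refer to the coordinate ring $\C[X]$. Hence $\deg X$ is the degree of the projective variety $\p(X)$, and $\deg\{0\}=1$. For power series, $H\succeq G$ means that $H-G$ has non--negative coefficients.

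\subsection{} Let $X_1,\dots,X_s\subseteq V$ be cones, with $s\geq0$. Their join is the cone
$$J=\overline{X_1+\dots+X_s},$$
the empty join being $\{0\}$. We set $D=\dim J$ and $h=\dim V-D$. If $x_i\in X_i$ are general points, Terracini's lemma \cite{Ad} says that
$$T=T_{x_1}X_1+\dots+T_{x_s}X_s$$
is the tangent space to $J$ at $x_1+\dots+x_s$. In particular $\dim T=D$. For $I\subseteq\{1,\dots,s\}$ we put
$$E_i=(\langle X_i\rangle+T)/T,\qquad E_I=\sum_{i\in I}E_i,\qquad \rho(I)=\dim E_I.$$
The numbers $\rho(I)$ do not depend on the general points chosen. We write $\rho(i)$ for $\rho(\{i\})$, and $m(I)=\sum_{i\in I}m_i$ for $m\in\N^s$.

\begin{Definition}
The \emph{normal polymatroid} of $X_1,\dots,X_s$ is
$$P=\{m\in\N^s:\ m(I)\leq\rho(I)\text{ for all } I\}.$$
For $m\in P$, let $a(m)$ be the number of indices $i$ such that
$$(m_1,\dots,m_{i-1},m_i+1,0,\dots,0)\in P.$$
We set $g_P(z)=\sum_{m\in P}z^{a(m)}$.
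\end{Definition}

Thus $P$ is the set of lattice points of a polymatroid in the sense of Edmonds \cite{Ed}. The number $a(m)$ is an activity statistic of the kind studied by K\'alm\'an \cite{Ka}. Clearly $g_P(1)=|P|$ and $\deg g_P\leq s$. We will see in Remark \ref{order} that $g_P$ does not depend on the order of the cones.

\subsection{}\label{uniform} Suppose that all the $X_i$ are non--degenerate and that $h\geq1$. Then $\rho(I)=h$ for $I\neq\emptyset$, and $a(m)$ is the number of indices $i$ with $m_1+\dots+m_i<h$. A vector with $a(m)=j$ is determined by $m_1,\dots,m_j$, and these are only required to have sum at most $h-1$. Therefore
\begin{equation}\label{guniform}
|P|=\binom{h+s}{s},\qquad g_P(z)=\sum_{j=0}^s\binom{h+j-1}{j}z^j.
\end{equation}

\subsection{}\label{matrices} We recall some facts on matrices of linear forms, which are needed only in \S\ref{classification} (see \cite[Appendix A2.6]{E1} and \cite[Chapter 6]{E2}). Let $A$ have size $p\times q$, with $p\leq q$. Its maximal minors define a scheme of codimension at most $q-p+1$. If equality holds, the minors are linearly independent, the scheme has degree $\binom{q}{p-1}$, and the cokernel $M$ of $A$ is a maximal Cohen--Macaulay module over its coordinate ring. If moreover $q>p$, the canonical module is ${\rm Sym}^{q-p}M$, up to a shift.

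Two matrices are \emph{equivalent} if they differ by invertible row and column operations over $\C$. A matrix is \emph{$1$--generic} if no equivalent matrix has a zero entry. The minors of a $1$--generic $2\times q$ matrix define a non--degenerate cone of codimension $q-1$, which we call a \emph{scroll}. By the theorem of del Pezzo and Bertini \cite{EH}, a non--degenerate cone of codimension $h\geq2$ and degree $h+1$ is a scroll, unless $h=3$ and it is a cone over the Veronese surface.

\begin{Lemma}\label{unique}
If $q\geq3$, two $1$--generic $2\times q$ matrices defining the same scroll $Y$ are equivalent.
\end{Lemma}

\begin{proof}
The ratio of the rows of such a matrix is a non--constant rational map $Y\dashrightarrow\p^1$. Its composition with the Veronese embedding of degree $q-2\geq1$ is the map given by the elements of least degree of the canonical module of $Y$. Hence, after row operations, the two matrices give the same ratio.

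Take a basis of the vector space spanned by the columns of both matrices. It forms a matrix of rank at most one on $Y$. This matrix is $1$--generic, because the ratio is not constant and $Y$ is non--degenerate. Since $Y$ has codimension $q-1$, it has at most $q$ columns. So the two matrices have the same column space.
\end{proof}

\section{Projections and tangent cones of joins}\label{projections}

In this section $s\geq1$, and $x\in X_1$ is a general point. We attach to it two new joins.

The \emph{contraction} $J'$ is the join of the images $X'_1,\dots,X'_s$ of $X_1,\dots,X_s$ in $V'=V/\C x$. It is the image of $J$. The \emph{deletion} $J''$ is the join of the images of $X_2,\dots,X_s$ in $V''=V/T_xX_1$. We denote by $P'\subseteq\N^s$ and $P''\subseteq\N^{s-1}$ the corresponding normal polymatroids. The inverse image of $J''$ in $V$ is the cone
$$C=\overline{T_xX_1+X_2+\dots+X_s}.$$
Its coordinate ring is a polynomial ring over $\C[J'']$, so that
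\begin{equation}\label{HC}
H_C(z)=\frac{H_{J''}(z)}{(1-z)^{\dim X_1}},\qquad \deg C=\deg J''.
\end{equation}

\begin{Lemma}\label{split}
Let $e_1=(1,0,\dots,0)$. Then:
\begin{itemize}
\item[(i)] $\dim C=D$ and $\{0\}\times P''=\{m\in P: m_1=0\}$;
\item[(ii)] if $\rho(1)=0$, then $J=C$ and $g_P=g_{P''}$;
\item[(iii)] if $\rho(1)>0$, then $D\geq2$, $\dim J'=D$, $P'+e_1=\{m\in P: m_1>0\}$, and
$$g_P(z)=g_{P'}(z)+z\,g_{P''}(z).$$
\end{itemize}
\end{Lemma}

\begin{proof}
Compute $T$ at the general points $x,x_2,\dots,x_s$. By generic smoothness and Terracini's lemma, $T/T_xX_1$ is a general tangent space to $J''$. So $J$ and $J''$ have the same normal space, with the same subspaces $E_2,\dots,E_s$. This proves (i).

If $\rho(1)=0$, every vector $u\in\langle X_1\rangle$ is tangent to $J$ at its general point. Then the derivation $\partial_u$ preserves the ideal of $J$, and $J$ is stable under translation by $u$. Hence $C\subseteq J$, and equality holds by (i). Moreover $m_1=0$ on $P$, and the index $1$ never contributes to $a(m)$. This proves (ii).

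Let $\rho(1)>0$. Then $X_1$ is not a linear space, so $D\geq\dim X_1\geq2$. Now compute $T$ at points $x_1,\dots,x_s$ such that $(x,x_1,\dots,x_s)$ is general. Since $X_1$ is irreducible and its image spans $E_1$, the class $\bar x\in V/T$ is not zero, and it belongs to $E_I$ only if $E_1\subseteq E_I$. The general tangent space to $J'$ is $(T+\C x)/\C x$, which has dimension $D$. The rank function of the contraction is
$$\rho'(I)=\dim(E_I+\C\bar x)-1=\min\{\rho(I),\ \rho(I\cup\{1\})-1\}.$$
For $m\in\N^s$, the condition $m+e_1\in P$ says that $m(I)\leq\rho(I)$ when $1\notin I$, and $m(I)\leq\rho(I)-1$ when $1\in I$. Since $m(I)\leq m(I\cup\{1\})$, this is equivalent to $m\in P'$.

Finally, the bijection $m\mapsto m+e_1$ preserves $a$. The bijection $m\mapsto(0,m)$ of (i) raises $a$ by one, because $e_1\in P$. The formula for $g_P$ follows.
\end{proof}

Assume now $X_1\neq\{0\}$. Choose a linear form $y$ with $y(x)=1$, and write
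$$S=\C[V]=S'[y],\qquad S'=\C[V'].$$
Let $I_J\subseteq S$ be the ideal of $J$. The $j$--th \emph{partial elimination ideal} $K_j\subseteq S'$ consists of the coefficients of $y^j$ in the elements of $I_J$ which have degree at most $j$ in $y$ (see \cite[\S 6]{Gr}). These ideals are homogeneous and increase with $j$. We denote their union by $K_\infty$. The ideal of $J'$ is $K_0$. The initial ideal of $I_J$ with respect to the degree in $y$ is $\ini(I_J)=\bigoplus_j K_jy^j$, and therefore
\begin{equation}\label{series}
H_J(z)=H_{J'}(z)+\sum_{j\geq1}z^jH_{S'/K_j}(z).
\end{equation}
If we set $y=1$ in a homogeneous polynomial, its leading coefficient in $y$ becomes its term of least degree. Hence $S'/K_\infty$ is the associated graded ring of the local ring of $\p(J)$ at $[x]$.

The cone $C$ is stable under translation by $x$. We let $\fc\subseteq S'$ be the prime ideal of $C/\C x$. Thus $S'/\fc$ has dimension $D-1$ and is a polynomial ring over $\C[J'']$. The next lemma is the version for joins of \cite[Theorem 3.1]{CR}.

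\begin{Lemma}\label{cone}
One has $K_\infty\subseteq\fc$. Moreover $T_xX_1/\C x\subseteq X'_1$.
\end{Lemma}

\begin{proof}
Let $v\in T_xX_1$, and take an analytic arc $x(\epsilon)=x+\epsilon v+O(\epsilon^2)$ in $X_1$. For $w\in X_2+\dots+X_s$ and $\epsilon\neq0$, the point $p_\epsilon=\epsilon^{-1}x(\epsilon)+w$ lies in $J$. As $\epsilon\to0$, the number $\epsilon\,y(p_\epsilon)$ tends to $1$, and the image of $p_\epsilon$ in $V'$ tends to the image of $v+w$. The case $w=0$ gives the second assertion.

Let $F=Gy^j+\cdots\in I_J$, where $G\in S'$ and the dots stand for terms of lower degree in $y$. Then $0=\epsilon^jF(p_\epsilon)$ tends to $G(v+w)$. So $G$ vanishes on $C$.
\end{proof}

\begin{Proposition}\label{step}
Assume $\rho(1)>0$. Then
\begin{equation}\label{Hstep}
H_J(z)\succeq H_{J'}(z)+zH_C(z).
\end{equation}
There is a least integer $\theta\geq1$ with $K_\theta\neq K_0$, and
\begin{equation}\label{dstep}
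\deg J=\theta\deg J'+\deg(S'/K_\infty)\geq\deg J'+\deg J''.
\end{equation}
\end{Proposition}

\begin{proof}
By Lemma \ref{cone}, $H_{S'/K_j}\succeq H_{S'/\fc}=(1-z)H_C$ for all $j$. So \eqref{Hstep} follows from \eqref{series}.

The ring $S'/K_0$ is a domain of dimension $D$ by Lemma \ref{split}. If all the $K_j$ were equal to $K_0$, the series \eqref{series} would have a pole of order $D+1$ at $z=1$. Hence $\theta$ exists. For $j\geq\theta$ we have $K_0\subsetneq K_j\subseteq\fc$, so that $S'/K_j$ has dimension $D-1$ and degree at least $\deg J''$. Also $K_j=K_\infty$ for large $j$. Multiplying \eqref{series} by $(1-z)^D$ and letting $z$ tend to $1$ we get \eqref{dstep}.
\end{proof}

\section{A lower bound on the degree of a join}\label{lower}

We can now prove the main result.

\begin{Theorem}\label{bound}
Let $X_1,\dots,X_s\subseteq V$ be cones, with join $J$ of dimension $D$ and normal polymatroid $P$. Then
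\begin{equation}\label{Hbound}
H_J(z)\succeq\frac{g_P(z)}{(1-z)^D}
\end{equation}
and
\begin{equation}\label{dbound}
\deg J\geq|P|.
\end{equation}
\end{Theorem}

\begin{proof}
We prove \eqref{Hbound} by induction on $s+\dim V$. For $s=0$ both sides are equal to $1$. Let $s\geq1$. The induction hypothesis for $J''$, together with \eqref{HC} and Lemma \ref{split}(i), gives
$$H_C(z)\succeq\frac{g_{P''}(z)}{(1-z)^D}.$$
If $\rho(1)=0$ we are done by Lemma \ref{split}(ii). If $\rho(1)>0$ the induction hypothesis also applies to $J'$. Then \eqref{Hstep} and Lemma \ref{split}(iii) yield
$$H_J(z)\succeq H_{J'}(z)+zH_C(z)\succeq\frac{g_{P'}(z)+z\,g_{P''}(z)}{(1-z)^D}=\frac{g_P(z)}{(1-z)^D}.$$
To obtain \eqref{dbound}, evaluate \eqref{Hbound} at $z\in(0,1)$, multiply by $(1-z)^D$ and let $z$ tend to $1$.
\end{proof}

\begin{Corollary}\label{nondeg}
A join of $s$ non--degenerate varieties which has codimension $h$ has degree at least $\binom{h+s}{s}$.
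\end{Corollary}

\begin{proof}
This is trivial for $h=0$, and follows from \eqref{guniform} otherwise.
\end{proof}

The coordinate faces of $P$ bound the multiplicities of $J$ along the partial joins.

\begin{Corollary}\label{mult}
Let $I\subseteq\{1,\dots,s\}$, and let $p\neq0$ be a point of the join $J_I$ of the cones $X_i$ with $i\in I$. The multiplicity of $\p(J)$ at $[p]$ is at least
$$|\{m\in P:\ m_i=0\text{ for all } i\in I\}|.$$
\end{Corollary}

\begin{proof}
By semicontinuity we may assume that $p$ is general in $J_I$. Regard $J$ as the join of $J_I$ and of the $X_i$ with $i\notin I$. This changes neither $T$ nor the spaces $E_i$ with $i\notin I$. Apply \S\ref{projections} with $J_I$ and $p$ in place of $X_1$ and $x$. The multiplicity is $\deg(S'/K_\infty)$, which is at least $\deg J''$ by Lemma \ref{cone}. We conclude by Theorem \ref{bound} and Lemma \ref{split}(i).
\end{proof}

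\section{Joins of minimal degree}\label{minimal}

\begin{Definition}
The join $J$ of $X_1,\dots,X_s$ \emph{has minimal degree} if $\deg J=|P|$.
\end{Definition}

This is a property of the collection $X_1,\dots,X_s$, independent of its order. By Lemma \ref{split}, Theorem \ref{bound} and \eqref{dstep}, it passes to the deletion $J''$. If $\rho(1)>0$, it also passes to the contraction $J'$, and it implies
\begin{equation}\label{equalities}
\theta=1,\qquad\deg(S'/K_\infty)=\deg(S'/\fc).
\end{equation}

\begin{Theorem}\label{extremal}
In the setting of Theorem \ref{bound}, the following are equivalent:
\begin{itemize}
\item[(i)] $J$ has minimal degree;
\item[(ii)] equality holds in \eqref{Hbound};
\item[(iii)] for some $t>s$, the two sides of \eqref{Hbound} have the same coefficient of $z^t$.
\end{itemize}
If these conditions hold, then $\C[J]$ is normal and Cohen--Macaulay, $I_J$ is generated in degrees at most $s+1$, and $\p(J)$ is rational or empty. If in addition $\rho(1)>0$, then $K_j=\fc$ for all $j\geq1$, that is,
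\begin{equation}\label{initial}
\ini(I_J)=K_0S+y\,\fc S.
\end{equation}
\end{Theorem}

\begin{proof}
Clearly (ii) implies (iii). The assertion on the generators follows from (ii) and the Cohen--Macaulay property, because an Artinian reduction of $\C[J]$ then vanishes in degrees greater than $\deg g_P\leq s$.

We prove the rest by induction on $s+\dim V$, the case $s=0$ being trivial. If $\rho(1)=0$, then $\C[J]$ is a polynomial ring over $\C[J'']$. Each of (i) and (iii) for $J$ implies the same condition for $J''$, and all the assertions follow by induction. So we assume $\rho(1)>0$.

\medskip\noindent\emph{Step 1: (iii) implies (i).} All the inequalities in the proof of Theorem \ref{bound} are equalities in degree $t$. Thus (iii) holds for $J'$ in degree $t$ and for $J''$ in degree $t-1>s-1$. Moreover, by \eqref{series}, the ideals $K_1$ and $\fc$ agree in degree $t-1$.

By induction $J'$ and $J''$ have minimal degree, and $\fc$ is generated in degrees at most $s\leq t-1$. Hence $K_1$, $K_\infty$ and $\fc$ agree in all large degrees. This gives \eqref{equalities}, and by \eqref{dstep} we get $\deg J=|P'|+|P''|=|P|$.

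\medskip
From now on we assume (i). By induction all the assertions hold for $J'$ and $J''$. We set
$$R=\C[J],\qquad R'=\C[J']\subseteq R,\qquad\fp=\fc/K_0.$$
Thus $\fp$ is a prime of height one in the normal domain $R'$, and $R'/\fp$ is normal and Cohen--Macaulay.

\medskip\noindent\emph{Step 2: the initial ideal.} Since $\theta=1$, the class of $y$ in $R$ belongs to $\Frac(R')$. So $\p(J)$ is birational to $\p(J')$, and is rational. Consider the ideal
$$\fd=\{a\in R':\ ay\in R'\}=K_1/K_0.$$
If $j\geq1$ and $a\in K_j/K_0$, there is a relation $ay^j+a_1y^{j-1}+\dots+a_j=0$ with coefficients in $R'$. Then $ay$ is integral over $R'$, so $a\in\fd$. Hence $K_j/K_0=\fd$ for all $j\geq1$.

By normality, $\fd$ is the intersection of the symbolic powers $\fq^{(n_\fq)}$, where $\fq$ runs over the primes of height one along which $y$ has a pole, and $n_\fq$ is the order of the pole. Therefore
$$\deg(R'/\fd)=\sum_\fq n_\fq\deg(R'/\fq).$$
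The prime $\fp$ occurs in this sum, because $\fd\subseteq\fp$. By \eqref{equalities} it is the only one, and $n_\fp=1$. So $\fd=\fp$, which proves \eqref{initial}. It follows that \eqref{Hstep} is an equality, and (ii) holds.

\medskip\noindent\emph{Step 3: $R$ is Cohen--Macaulay.} By \eqref{initial} there is an exact sequence
$$0\longrightarrow\C[C](-1)\stackrel{y}{\longrightarrow}S/\ini(I_J)\longrightarrow R'\longrightarrow0.$$
The outer terms are Cohen--Macaulay of dimension $D$, hence so is the middle one. Since the latter is a flat graded degeneration of $R$, also $R$ is Cohen--Macaulay.

\medskip\noindent\emph{Step 4: $R$ is normal.} Let $Z\subsetneq J$ be the zero set of $\fc$. For $0\neq a\in\fp$ we have $R_a=R'_a$, so $J\setminus Z$ is normal. By \eqref{initial}, the ideal $I_J$ is generated by $K_0$ and by polynomials $ay-b$, with $a\in\fc$ and $b\in S'$. Hence $I_J+\fc S$ is generated by homogeneous elements of $S'$. Consequently every irreducible component of $Z$ is a cone stable under translation by $\C x$, and so it contains $x$.

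Suppose $J$ is not normal. By Step 3 and Serre's criterion, its singular locus has a component of codimension one. This has to be a component of $Z$, so $\p(J)$ is not normal at $[x]$. But the associated graded ring at that point is $S'/K_\infty=R'/\fp$, which is a normal domain. This implies that the local ring is normal \cite[Chapter VIII, \S1]{ZS}, a contradiction.
\end{proof}

\section{Examples}\label{examples}

By definition, a normal polymatroid comes from a collection of subspaces of a complex vector space. We now show that every such collection arises from a join of minimal degree.

\begin{Example}\label{sharp}
\emph{Joins of Segre varieties.} Let $E$ be a vector space of dimension $h$, and let $E_1,\dots,E_s$ be arbitrary subspaces, with $s\geq1$. Let $f_1,\dots,f_s$ be a basis of $\C^s$, and set
$$F_0=E\oplus\C^s,\qquad F_i=E_i\oplus\C f_i\subseteq F_0,\qquad V=F_1\oplus\dots\oplus F_s\oplus F_0.$$
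Let $X_i\subseteq V$ be the set of vectors with component $\alpha v$ in $F_i$, component $\beta v$ in $F_0$, and all other components zero, where $v\in F_i$ and $\alpha,\beta\in\C$. Thus $\p(X_i)$ is the Segre variety $\p^1\times\p(F_i)$. The join $J$ is the closure of the set of points
\begin{equation}\label{point}
(v_1,\dots,v_s;v_0),\qquad v_i\in F_i\setminus E_i,\quad v_0=\tau_1v_1+\dots+\tau_sv_s,\quad\tau_i\in\C^*.
\end{equation}
This set is smooth and open in $J$. At such a point $F_0=E\oplus\langle v_1,\dots,v_s\rangle$, and the tangent space to $J$ is the kernel of
$$\pi:V\to F_0/\langle v_1,\dots,v_s\rangle=E,\qquad(u_1,\dots,u_s;u_0)\mapsto u_0-\sum_{i=1}^s\tau_iu_i.$$
Since $\pi(\langle X_i\rangle)=E_i$, the normal polymatroid $P$ is the one defined by the given subspaces.

We claim that $\deg J=|P|$. The variety $J$ is the multicone over a subvariety $Y$ of codimension $h$ in $\p(F_1)\times\dots\times\p(F_s)\times\p(F_0)$, and its degree is the sum of the multidegrees of $Y$. Let us recall why. When all the $n_i$ are large, the multigraded Hilbert function of $J$ is a polynomial in $n=(n_0,\dots,n_s)$ with leading part $\sum d_\alpha n^\alpha/\alpha!$, where the $d_\alpha$ are the multidegrees and $|\alpha|=D-s-1$. Summing over $|n|=t$ gives $(\sum d_\alpha)\,t^{D-1}/(D-1)!+O(t^{D-2})$. The indices with some $n_i$ small contribute only $O(t^{D-2})$, because the Hilbert function of this domain is non--decreasing in each $n_i$.

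To compute the multidegrees, take $m_0+\dots+m_s=h$ and general subspaces $L_i\subseteq F_i$ of dimension $m_i+1$. By Kleiman's transversality theorem, $\prod\p(L_i)$ meets $Y$ transversally in finitely many points, all of the form \eqref{point}. They are the images of the points of an open subset of the vector space
$$\{(u_1,\dots,u_s)\in L_1\oplus\dots\oplus L_s:\ u_1+\dots+u_s\in L_0\}$$
under $(u_i)\mapsto([u_1],\dots,[u_s],[\sum u_i])$. By irreducibility there is at most one such point. (For multidegrees of images of linear spaces in general, see Li \cite{Li}.)

If there is one, transversality says that $\pi$ induces an isomorphism
$$\bigoplus_{i=0}^sL_i/\C v_i\longrightarrow E.$$
For $i\geq1$ the $i$--th summand is mapped into $E_i$. Hence $m(I)\leq\dim E_I$ for all $I\subseteq\{1,\dots,s\}$, that is, $(m_1,\dots,m_s)\in P$. This shows that $\deg J\leq|P|$, and the claim follows from Theorem \ref{bound}. By Theorem \ref{extremal}, equality also holds in \eqref{Hbound}.
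\end{Example}

\begin{Remark}\label{order}
The polynomial $g_P$ is the numerator of the Hilbert series of the join in Example \ref{sharp}. Therefore it does not depend on the order of the indices.
\end{Remark}

\begin{Example}
\emph{Matroids and graphs.} Suppose $\rho(i)\leq1$ for all $i$, as happens when each $X_i$ is a hypersurface in its span. Then $\rho$ is the rank function of a matroid, and \eqref{dbound} says that $\deg J$ is at least the number of its independent sets. For the matroid of a graph, the least possible degree is thus the number of sets of edges containing no cycle.

For instance, take two conics in $\p^4$ whose planes meet at a single point. The independent sets are $\emptyset,\{1\},\{2\}$, so the join has degree at least three. If the point lies on both conics, the join is, in suitable coordinates, the cubic $wa_1a_2=b_1^2a_2+b_2^2a_1$.
\end{Example}

\begin{Example}\label{generic}
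\emph{Determinantal varieties.} The $(s+1)\times(h+s)$ matrices of rank at most $s$ form a join of $s$ copies of the cone of matrices of rank one. It has codimension $h$ and minimal degree $\binom{h+s}{s}$. The symmetric matrices of order $s+2$ and rank at most $s$ form a join of codimension $3$ and minimal degree $\binom{s+3}{3}$ (see \cite{CK2}). For $s=1$ this is the cone over the Veronese surface, which is not a scroll.
\end{Example}

\section{Classification of minimal joins of non--degenerate varieties}\label{classification}

In this section $s\geq1$, the cones $X_1,\dots,X_s$ are non--degenerate, and $h\geq1$. Their images under contractions and deletions are again non--degenerate.

Suppose $J$ has minimal degree. By Theorem \ref{extremal} and \eqref{guniform}, an Artinian reduction of $\C[J]$ is a polynomial ring in $h$ variables modulo all forms of degree $s+1$. So $I_J$ is minimally generated by $\binom{h+s}{s+1}$ forms of degree $s+1$. Applying this to $J''$, we see that
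\begin{equation}\label{gens}
\fc\ \text{ is minimally generated by }\binom{h+s-1}{s}\text{ forms of degree } s.
\end{equation}

\begin{Proposition}\label{union}
If $J$ has minimal degree, it contains the span of any $s$ points of $X_1\cup\dots\cup X_s$.
\end{Proposition}

\begin{proof}
Let $F\in I_J$ be a form of degree $s+1$. Its leading coefficient in $y$ lies in $\fc$, so by \eqref{gens} it has degree at most one in $y$. In other words $\partial_x^2F=0$ for the general point $x\in X_1$, hence for all its points. The same holds for each $X_i$. If $p_1,\dots,p_s$ lie in the union, $F(\lambda_1p_1+\dots+\lambda_sp_s)$ is homogeneous of degree $s+1$ and has degree at most one in each of its $s$ variables. So it is zero.
\end{proof}

\begin{Corollary}\label{curves}
Let $C_1,\dots,C_s\subset\p^r$ be irreducible, non--degenerate curves, with $r\geq2s$. Their join has degree at least $\binom{r-s+1}{s}$. Equality holds if and only if $C_1=\dots=C_s$ is a rational normal curve.
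\end{Corollary}

\begin{proof}
Joins of non--degenerate curves have the expected dimension (see \cite{Ad}). So $h=r+1-2s$, and the bound is Corollary \ref{nondeg}. The join of $s$ copies of a rational normal curve is the locus where the $(s+1)\times(r-s+1)$ Hankel matrix has rank at most $s$, and it attains the bound.

Suppose conversely that equality holds. The case $s=1$ is classical, so let $s\geq2$. By Proposition \ref{union}, $J$ contains the join of $s$ copies of $C_1$, and the two coincide since they have the same dimension. By \cite[Remark 1.2, Proposition 1.5 and Theorem 6.1]{CR}, a curve with a proper secant variety of minimal degree is rational normal. So $C_1$ is the locus where the Hankel matrix has rank one.

Suppose that some $C_i$ has a point $p\notin C_1$. The matrix has rank at least two at $p$. Adding a general point of $C_1$ raises the rank by one unless it is already $s+1$, because the new column and the new row lie outside the previous column and row spaces. So the span of $p$ and of $s-1$ general points of $C_1$ is not contained in $J$. This contradicts Proposition \ref{union}.
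\end{proof}

To deal with varieties of any dimension we need one more lemma.

\begin{Lemma}\label{rankone}
Let $h\geq2$. Suppose that $I_J$ is generated by the maximal minors of an $(s+1)\times(h+s)$ matrix $A$ of linear forms. Then $J$ has minimal degree and $A$ has rank at most one on each $X_i$. If we write $A(x_i)=u_i\otimes w_i$ for $x_i\in X_i$ general, then the column $u_i$ and the row $w_i$ lie outside any proper subspaces fixed in advance.
\end{Lemma}

\begin{proof}
The degree of $J$ is $\binom{h+s}{s}$ by \S\ref{matrices}. Let $k$ be the rank of $A$ at a general point $x\in X_1$. Locally at $[x]$, the ideal of $\p(J)$ is generated by the maximal minors of a matrix of size $(s+1-k)\times(h+s-k)$, hence by $\binom{h+s-k}{h-1}$ elements. On the other hand, its ideal of initial forms is $K_\infty=\fc$. By \eqref{gens}, it therefore needs at least $\binom{h+s-1}{h-1}$ generators. Since $h\geq2$, we get $k\leq1$. As $X_1$ spans $V$, we have $k=1$. The same applies to each $X_i$.

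If the general $u_i$ belonged to a fixed hyperplane, $A$ would have rank at most $s$ on $\langle X_i\rangle=V$. If the general $w_i$ belonged to a fixed hyperplane, $A$ would be equivalent to a matrix with a zero column, and $J$ would have codimension less than $h$. Both are impossible.
\end{proof}

For $X_1=\dots=X_s$ the following theorem is due to Choe and Kwak \cite{CK2}, who also treat $h=3$ in that case.

\begin{Theorem}\label{det}
Let $J$ be a join of $s$ non--degenerate cones, of codimension $h=2$ or $h\geq4$. Then $J$ has minimal degree if and only if $I_J$ is generated by the maximal minors of an $(s+1)\times(h+s)$ matrix of linear forms. In that case the matrix has rank at most one on $X_1\cup\dots\cup X_s$.
\end{Theorem}

\begin{proof}
By Lemma \ref{rankone} we only have to construct the matrix when $J$ has minimal degree. For general points $x_2,\dots,x_s$, let $Y$ be the image of $X_1$ in
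$$W=V/(T_{x_2}X_2+\dots+T_{x_s}X_s).$$
It is obtained by $s-1$ deletions, so it has codimension $h$ and degree $h+1$. If $h\neq3$ it is a scroll. We prove, by induction on $h\geq2$, that the matrix exists whenever $J$ has minimal degree and $Y$ is a scroll. The value $h=3$ is included in this statement.

If $h=2$, the Artinian reduction of $\C[J]$ is $\C[a,b]/(a,b)^{s+1}$. So $I_J$ has $s+2$ generators and $s+1$ linear syzygies, and the assertion is the Hilbert--Burch theorem. Let $h\geq3$, let $x\in X_1$ be general, and set $\Lambda=T_xX_1/\C x\subseteq V'$.

\medskip\noindent\emph{Step 1: the matrix of the contraction.} Let $B$ be a $1$--generic $2\times(h+1)$ matrix defining $Y$. We may assume that, at the image $\bar x$ of $x$, only its upper left entry is non--zero. Removing the first column we get a $1$--generic $2\times h$ matrix $B'$ on $W'=W/\C\bar x$. The scroll it defines contains the image $Y'$ of $Y$, and both have codimension $h-1$, so they coincide. The second row of $B'$ vanishes on $T_{\bar x}Y$, hence on the image of $\Lambda$.

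Since $Y'$ is a scroll, the induction hypothesis applies to $J'$. So $K_0$ is generated by the maximal minors of an $(s+1)\times(h+s-1)$ matrix $A'$ on $V'$, which has the properties listed in Lemma \ref{rankone}.

\medskip\noindent\emph{Step 2: the columns of the matrices in $A'(\Lambda)$ lie on one line.} By Lemma \ref{cone} we have $\Lambda\subseteq X'_1$, so $A'(\Lambda)$ is a vector space of matrices of rank at most one. If the assertion fails, this space contains $U\otimes w$, where $U\subseteq\C^{s+1}$ has dimension two and $w$ is a non--zero row.

Write $A'(x_i)=u_i\otimes w_i$ for $i\geq2$. By Lemma \ref{rankone} and the generality of the $x_i$, we have $\C^{s+1}=U\oplus\langle u_2,\dots,u_s\rangle$, and $w,w_2,\dots,w_s$ are independent. For $v\in V'$, consider the map induced by $A'(v)$:
$$\bar A(v):\ \bigcap_{i\geq2}\ker w_i\longrightarrow\C^{s+1}/\langle u_2,\dots,u_s\rangle.$$
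This gives a $2\times h$ matrix of linear forms. For $i\geq2$, a tangent vector to $X'_i$ at $x_i$ is sent by $A'$ to a matrix of the form $u_i\otimes w'+u'\otimes w_i$. So $\bar A$ descends to $W'$.

The matrix $\bar A$ has rank at most one on $Y'$. It is $1$--generic, by the last assertion of Lemma \ref{rankone} applied to $X'_1$. Hence it defines $Y'$, and by Lemma \ref{unique} it is equivalent to $B'$. But the columns of the matrices in $\bar A(\Lambda)$ span $\C^2$, whereas the second row of $B'$ vanishes on $\Lambda$. This is a contradiction.

\medskip\noindent\emph{Step 3: the generators of $\fc$.} Number the rows of $A'$ from $0$ to $s$. By Step 2 we may assume that the matrix $A''$ formed by the rows $1,\dots,s$ vanishes on $\Lambda$. Then $A''$ has rank at most $s-1$ on $\Lambda+X'_2+\dots+X'_s$, so its maximal minors lie in $\fc$.

Their zero set is contained in $J'$. It is different from $J'$, because $A''$ has rank $s$ at a sum of general points of $X'_1,\dots,X'_s$, again by Lemma \ref{rankone}. So it has the expected codimension $h$, and the $\binom{h+s-1}{s}$ minors are independent. By \eqref{gens} they generate $\fc$.

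\medskip\noindent\emph{Step 4: the last column.} We use the notation of the proof of Theorem \ref{extremal}. The cokernel $M$ of $A'$ is a maximal Cohen--Macaulay module of rank one over the normal domain $R'$. It is therefore the intersection of its localizations at the primes of height one, inside $M\otimes\Frac(R')\simeq\Frac(R')$. Let $\varphi_0,\dots,\varphi_s$ be its generators, placed in degree zero.

The module $M/R'\varphi_0$ is the cokernel of $A''$, so $\fp$ belongs to its support. As $M_\fp$ is free of rank one, we get $\varphi_0\in\fp M_\fp$. We know that $y$ has a simple pole along $\fp$ and no other pole. Hence $y\varphi_0\in M$. This element has degree one, so there are linear forms $b_0,\dots,b_s\in S'$ with
$$(y+b_0)\varphi_0+b_1\varphi_1+\dots+b_s\varphi_s=0.$$

Let $A$ be obtained by adding to $A'$ the column $(y+b_0,b_1,\dots,b_s)$. Over the field $\Frac(R)=\Frac(R')$, the non--zero row $(\varphi_0,\dots,\varphi_s)$ annihilates $A$. So the maximal minors of $A$ lie in $I_J$. Those not involving the last column generate $K_0$. The others have degree one in $y$, and their leading coefficients are, up to sign, the maximal minors of $A''$. By Step 3 and \eqref{initial}, the initial forms of the minors of $A$ generate $\ini(I_J)$. Therefore the minors generate $I_J$.
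\end{proof}

\begin{Remark}
The proof also gives the conclusion of Theorem \ref{det} for $h=3$, unless $Y$ is a cone over the Veronese surface. Example \ref{generic} shows that this exception is necessary. We have not proved that the exceptional joins are always defined by symmetric matrices, as happens for secant varieties by \cite{CK2}.
\end{Remark}

\end{document}
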